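# Large-data well-posedness for generalized SQG fronts in $H^s$, $s>(13-2\alpha)/6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the contour dynamics equations for any finite number of disjoint graph fronts of the generalized SQG equation, $0<\alpha\le2$, are locally well-posed for large data in $H^s(\mathbb R)$ when $s>(13-2\alpha)/6$. For SQG the condition is $s>11/6$. This removes the smallness hypotheses from the two-front theorems of Hunter, Shu and Zhang. For every $0<\alpha<2$ it also lowers the best known regularity threshold for a single front.

## 1. Introduction

The generalized SQG equation is $\vartheta_t+\nabla^\perp(-\Delta)^{-\alpha/2}\vartheta\cdot\nabla\vartheta=0$. Put
$$\beta=2-\alpha,\qquad G(\rho)=\rho^{-\beta}\quad(\alpha<2),\qquad G(\rho)=-\tfrac1{2\pi}\log\rho\quad(\alpha=2).$$
We consider piecewise constant $\vartheta$ with normalized jumps $\Theta_j\ne0$ across $M$ graphs
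$$Z_j(x,t)=x+i(\ell_j+\varphi_j(x,t)),\qquad \ell_1>\dots>\ell_M .$$
Write $p_j=\partial_x\varphi_j$. Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. The front equations are
$$\partial_t\varphi_j+\nu_jp_j+\sum_{k=1}^M\Theta_k\lim_{\lambda\to\infty}\int\chi(\tfrac h\lambda)\Big[\big(p_k(x+h)-p_j(x)\big)G\big(|Z_k(x+h)-Z_j(x)|\big)+p_j(x)G(|h|)\mathbf 1_{|h|>1}\Big]dh=0. \tag{1}$$
We allow arbitrary real constants $\nu_j$. For $M=2$ and suitable $\nu_j$, these are the regularized Euler, SQG and GSQG systems of [HSZ], where the linear part of the integral is written as a Fourier multiplier. For $M=1$, this is the equation of [AA1–AA3], whose scaling-critical exponent is $s=3/2$.

### Previous results

For two fronts, Hunter, Shu and Zhang [HSZ] proved local existence and uniqueness in $H^s$ for integer $s$. They need $s\ge5$ and small data when $0<\alpha\le1$, and $s\ge3$ when $1<\alpha\le2$.

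For one front, Ai and Avadanei proved large-data well-posedness for SQG with $s>5/2$ [AA1], and then lowered the threshold to $s>2$ [AA2]. In [AA3] they reached $s\ge\frac32+\frac\beta2$ for the whole family, with strict inequality for $\beta=0,1$. To my knowledge this is the lowest threshold previously known. Their spaces allow slower spatial decay than $H^s$, which we do not pursue.

For the related problem of SQG patches, which we do not treat, the best results are $H^s$ with $s>2$ [GNP] and, recently, $H^2$ [CS].

### The result

Fix $s_0$ and $\gamma$ with
$$\frac32+\frac\beta3<s_0<\frac52,\qquad \frac\beta2<\gamma<\min\Big\{1,\ s_0-\frac32+\frac\beta6\Big\}. \tag{2}$$
For $\varphi=(\varphi_1,\dots,\varphi_M)$, let $\operatorname{gap}\varphi=\inf_{x,\,j<M}(\ell_j+\varphi_j-\ell_{j+1}-\varphi_{j+1})$, which is $+\infty$ if $M=1$. Set
$$\mathcal U_R=\{\varphi\in H^{s_0}:\ \|\varphi\|_{H^{s_0}}\le R,\ \operatorname{gap}\varphi\ge1/R\}.$$
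Every $H^{s_0}$ configuration of disjoint fronts lies in some $\mathcal U_R$. A *solution* is a function $\varphi\in C([0,T];H^{s_0})$ with positive gap that satisfies (1) in distributions. Section 2 shows that (1) makes sense in this class.

**Theorem 1.** Let $0<\alpha\le2$ and $M\ge1$, and assume (2). For every $R_0\ge1$ there are $T,C>0$ such that the following hold for every $s\ge s_0$.

**(a) Existence.** Each $\varphi^0\in H^s\cap\mathcal U_{R_0}$ is the initial value of a solution $\varphi\in C([0,T];H^s)$ with
$$\operatorname{gap}\varphi\ge1/C,\qquad\|\varphi\|_{L^\infty_tH^s}\le C_{s,R_0}\|\varphi^0\|_{H^s},\qquad\|\varphi_x\|_{L^6_tC^\gamma}\le C.$$

**(b) Dependence on the data.** The map $\varphi^0\mapsto\varphi$ is continuous from $H^s\cap\mathcal U_{R_0}$ to $C([0,T];H^s)$. Moreover $\|\varphi-\tilde\varphi\|_{L^\infty_tL^2}\le C\|\varphi^0-\tilde\varphi^0\|_{L^2}$.

**(c) Uniqueness.** On any time interval there is at most one solution with given data and $\varphi_x\in L^2_tC^{\beta/2}$. If $s_0>\frac32+\max\{\frac{5\beta}{12},\beta-1\}$, the condition on $\varphi_x$ can be dropped.

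| | Two fronts [HSZ] | One front [AA2, AA3] | Theorem 1, any $M$, large data |
|---|---|---|---|
| $0<\alpha<1$ | $s\ge5$, small data | $s\ge(5-\alpha)/2$ | $s>(13-2\alpha)/6$ |
| $\alpha=1$ | $s\ge5$, small data | $s>2$ | $s>11/6$ |
| $1<\alpha<2$ | $s\ge3$ | $s\ge(5-\alpha)/2$ | $s>(13-2\alpha)/6$ |
| $\alpha=2$ | $s\ge3$ | $s>3/2$ | $s>3/2$ |

For $0<\alpha<2$, even the unconditional threshold in (c) is below $\frac32+\frac\beta2$. For SQG it is $23/12$. We do not claim that these thresholds are optimal.

### Method

Ai and Avadanei showed that the growth of Sobolev norms is controlled by the square of, roughly, $\|\varphi_x\|_{C^{\beta/2}}$. Their threshold is the point where Sobolev embedding bounds this norm. We bound it by dispersion instead.

In arclength coordinates, used for patches by Gancedo [G], the tangent angle solves a constant-coefficient dispersive equation with a Lipschitz drift (Section 4). We estimate this equation by an interaction Morawetz identity in the style of Planchon–Vega [PV] and Ifrim–Tataru [IT1] (Section 3). The drift cancels in that identity. The main term has a sign because $\xi^{\beta-1}/(\beta-1)$ and $\log\xi$ are operator monotone in Loewner's sense. Uniqueness follows from a weighted $L^2$ estimate for differences (Section 6).

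## 2. Preliminaries

Put $r=s_0-1\in(\frac12,\frac32)$, so that $\gamma<r$. **If $\alpha=2$, we keep the logarithmic $G$ but from now on let $\beta$ denote the number $\gamma$.** Then $0<\beta<2\gamma$ in all cases.

Implicit constants may depend on the fixed parameters, on Sobolev indices, and on $R$ when the fronts lie in $\mathcal U_R$. Unless stated otherwise, they do not depend on the regularization parameter $\varepsilon$.

For dyadic $N\ge1$ let $P_{\le N}=\chi(D/2N)$, where $D=-i\partial$. Put $P_{\le N}=0$ for $N<1$ and $P_N=P_{\le N}-P_{\le N/2}$.

We use the standard product and Moser estimates [BCD]. For $q\ge0$ and smooth $\Phi$ with $\Phi(0)=0$,
$$\|fg\|_{H^q}\lesssim\|f\|_\infty\|g\|_{H^q}+\|g\|_\infty\|f\|_{H^q},\qquad\|\Phi(f)\|_{H^q}\le C(\Phi,\|f\|_\infty)\|f\|_{H^q}. \tag{3}$$
If $q>\frac12$, then $f\mapsto\Phi(f)$ is continuous on $H^q$, and $H^q$ multiplies $H^{q'}$ for $|q'|\le q$. We also use Friedrichs' lemma: for $\psi\in C_c^\infty$,
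$$\|[b,\psi(D/N)]\partial f\|_2\lesssim\|b'\|_\infty\|f\|_2 . \tag{4}$$

### Splitting the equation

Let $g_0=\chi G$, and $g_\varepsilon(\rho)=(1-\chi(\rho/\varepsilon))g_0(\rho)$ for $0<\varepsilon<\frac12$. Then
$$|g_\varepsilon^{(n)}(\rho)|\lesssim_n\rho^{-\beta-n}\mathbf 1_{\rho<1}\qquad(n\ge0,\ \varepsilon\ge0). \tag{5}$$
Define
$$\mathcal N_\varepsilon(f)(x)=\int\big(f_x(x)-f_x(y)\big)\,g_\varepsilon\Big(\sqrt{(x-y)^2+(f(x)-f(y))^2}\Big)dy.$$

**Lemma 2.** System (1) is the case $\varepsilon=0$ of
$$\partial_t\varphi_j+c_j[\varphi]\,p_j=d_j[\varphi]+\Theta_j\mathcal N_\varepsilon(\varphi_j), \tag{6}$$
where, for some constants $c_j^0$, all $q\ge0$ and all $\varphi,\tilde\varphi\in\mathcal U_R$,
$$\|c_j-c_j^0\|_{H^q}+\|d_j\|_{H^q}\lesssim\|\varphi\|_{H^q},\qquad\|c_j[\varphi]-c_j[\tilde\varphi]\|_2+\|d_j[\varphi]-d_j[\tilde\varphi]\|_2\lesssim\|\varphi-\tilde\varphi\|_2 .$$
In particular $\|c_j\|_{W^{1,\infty}}+\|d_j\|_{W^{1,\infty}}\lesssim1$.

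*Proof.* After removing $\mathcal N_0$ from (1), the kernels are $G_{jj}=G-g_0$ and $G_{jk}=G$ for $k\ne j$. Distinct fronts in $\mathcal U_R$ are at distance $\gtrsim1$, so we may modify each $G_{jk}$ to vanish near $0$. Then
$$\Gamma^{jk}(h,y)=G_{jk}\Big(\sqrt{h^2+(\ell_k-\ell_j+y)^2}\Big),\qquad\Lambda^{jk}(h,y)=\int_0^y[\Gamma^{jk}(h,y')-\Gamma^{jk}(h,0)]\,dy'$$
are smooth. The derivatives $\Lambda^{jk}_y$ and $\Lambda^{jk}_h$ vanish at $y=0$. For bounded $y$, they and all their $y$-derivatives are $O(\langle h\rangle^{-2})$.

Put $y_{jk}=\varphi_k(x+h)-\varphi_j(x)$, so that $p_k(x+h)=\partial_hy_{jk}$. Integrating by parts in $h$ gives (6) with
$$c_j=c_j^0-\sum_k\Theta_k\int\Lambda^{jk}_y(h,y_{jk})\,dh,\qquad d_j=\sum_k\Theta_k\int\big[\Lambda^{jk}_h(h,y_{jk})+\Gamma_h^{jk}(h,0)\varphi_k(x+h)\big]dh. \tag{7}$$
The terms where the derivative falls on $\chi(h/\lambda)$ are $O(\lambda^{-1/2}\log\lambda)$ and disappear in the limit.

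The kernel $\Gamma_h^{jk}(\cdot,0)$ is in $L^2$. It is integrable if $\alpha<2$, and is an integrable function plus a multiple of $h^{-1}\mathbf 1_{|h|>1}$ if $\alpha=2$. In both cases its Fourier transform is bounded. The other terms are estimated by (3), the mean value theorem and Minkowski's inequality. ∎

Fix $r_1$ with $\max\{\frac12,\frac\beta2\}<r_1<\min\{r,1\}$.

**Lemma 3.** The maps $\mathcal N_\varepsilon:H^{1+r_1}\to H^{1-r_1}$ are continuous and converge pointwise to $\mathcal N_0$ as $\varepsilon\to0$. On bounded sets, $\|\mathcal N_\varepsilon(f)\|_{H^{1-r_1}}\lesssim\|f\|_{H^{1+r_1}}$.

*Proof.* With $y=x+h$, the kernel is $g_\varepsilon\big(|h|\sqrt{1+\bar p_h^2}\big)$, where $\bar p_h=\int_0^1f_x(\cdot+\lambda h)\,d\lambda$. By (3) and (5), it is a multiplier of $H^{1-r_1}$ with norm $\lesssim|h|^{-\beta}\mathbf 1_{|h|<1}$. Also
$$\|f_x-f_x(\cdot+h)\|_{H^{1-r_1}}\lesssim|h|^{2r_1-1}\|f_x\|_{H^{r_1}}.$$
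Since $2r_1>\beta$, the $h$-integral converges absolutely in $H^{1-r_1}$. Dominated convergence gives the other claims. ∎

In particular, every solution has $\varphi_t\in C_tH^{1-r_1}$.

### The regularized problem

For $\varepsilon>0$, system (6) reads $\partial_t\varphi_j+c_j^\varepsilon p_j=d_j^\varepsilon$, where
$$c_j^\varepsilon+id_j^\varepsilon=c_j+id_j-\Theta_j\int g_\varepsilon(|Z_j(x)-Z_j(y)|)\,\partial_yZ_j(y)\,dy. \tag{8}$$
This amounts to replacing $G_{jj}$ by $G_{jj}+g_\varepsilon$. So $c^\varepsilon,d^\varepsilon$ satisfy Lemma 2 with $\varepsilon$-dependent constants.

The standard iteration for quasilinear transport equations therefore applies, with bounds in $H^q$ and contraction in $L^2$. Data in $H^\infty$ with positive gap give a local solution in $C^1_tH^\infty$. By the Kato–Ponce inequality, $\frac d{dt}\|\varphi\|_{H^q}\lesssim_\varepsilon\|\varphi\|_{H^q}$ on $\mathcal U_R$. Hence the solution continues as long as it stays in some $\mathcal U_R$.

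## 3. A dispersive estimate with Lipschitz drift

**Proposition 4.** Let $0<\beta<2$, and let $\omega:(0,\infty)\to\mathbb R$ satisfy $\omega''(\xi)=\kappa\xi^{\beta-2}$ with $\kappa\ne0$. Let $b\in C([0,T];W^{1,\infty})$ be real. Suppose $u\in C^1([0,T];L^2)$ has Fourier support in $[N/2,2N]$ and
$$u_t+bu_x+i\omega(D)u=f.$$
Then
$$\|u\|_{L^6_tL^\infty_x}\le C_{\beta,\kappa}\,N^{\frac12-\frac\beta6}\big(1+\|b_x\|_{L^1_tL^\infty_x}\big)^{1/6}S,\qquad S=\|u\|_{L^\infty_tL^2_x}+\|f\|_{L^1_tL^2_x}.$$

*Proof.* The change of variables $(t,x)\mapsto(N^\beta t,Nx)$ preserves $\kappa$ and $\|b_x\|_{L^1L^\infty}$, and reduces the claim to $N=1$.

Write $u=\int\hat u(\xi)e^{ix\xi}d\xi$. For $a$ smooth near $[\frac12,2]^2$, put
$$[a](x)=\iint a(\xi,\eta)\,\hat u(\xi)\overline{\hat u(\eta)}\,e^{ix(\xi-\eta)}\,d\xi\, d\eta .$$
Expanding a smooth cutoff of $a$ in a Fourier series shows that $[a]\in W^{1,1}$. Let $m=\frac{\xi+\eta}2$ and $\Omega=\frac{\omega(\xi)-\omega(\eta)}{\xi-\eta}$. Then $[1]=|u|^2$ and $[m]=\operatorname{Re}(\bar u\,Du)$.

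*Step 1: the drift cancels.* Write $Du=\psi(D)u$ with $\psi\in C_c^\infty$. By (4), $Du$ solves the same equation as $u$, with a source whose $L^2$ norm is $\lesssim\|f\|_2+\|b_x\|_\infty\|u\|_2$. Hence
$$\partial_t[1]+\partial_x\big(b[1]+[\Omega]\big)=e_0,\qquad\partial_t[m]+\partial_x\big(b[m]+[m\Omega]\big)=e_1,$$
with $\|e_0\|_{L^1_{t,x}}+\|e_1\|_{L^1_{t,x}}\lesssim(1+\|b_x\|_{L^1L^\infty})S^2$.

Let $I=\iint\operatorname{sgn}(x-y)\,[m](x)\,[1](y)\,dx\,dy$, so that $|I|\lesssim S^4$. The fluxes contribute to $dI/dt$ the quantity
$$\mathcal J=2\int\Big((b[m]+[m\Omega])[1]-[m](b[1]+[\Omega])\Big)dx=2\int\big([m\Omega][1]-[m][\Omega]\big)dx .$$
Therefore
$$\Big|\int_0^T\mathcal J\,dt\Big|\lesssim(1+\|b_x\|_{L^1L^\infty})S^4. \tag{9}$$

*Step 2: $\mathcal J$ has a sign.* Put $U(\xi,l)=\hat u(\xi+l)\overline{\hat u(\xi)}$. For symmetric symbols $a_1,a_2$,
$$\int[a_1][a_2]\,dx=2\pi\iiint a_1(\xi+l,\eta+l)\,a_2(\xi,\eta)\,U(\xi,l)\overline{U(\eta,l)}\,d\xi\, d\eta\, dl .$$
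Applying this to each product in $\mathcal J$, in both orders, gives
$$\mathcal J=2\pi\iiint l\,\big(\Omega(\xi+l,\eta+l)-\Omega(\xi,\eta)\big)U(\xi,l)\overline{U(\eta,l)}\,d\xi\, d\eta\, dl .$$
Since $0<\beta<2$, scaling gives $\omega''(\xi)=\kappa'\int_0^\infty\tau^{\beta-1}(\xi+\tau)^{-2}d\tau$ with $\kappa'\neq0$. It follows that
$$\begin{aligned}\Omega(\xi+l,\eta+l)-\Omega(\xi,\eta)&=l\int_0^1\frac{\omega'(\xi+\mu l)-\omega'(\eta+\mu l)}{\xi-\eta}\,d\mu\\&=\kappa'l\int_0^1\!\!\int_0^\infty\frac{\tau^{\beta-1}\,d\tau\, d\mu}{(\xi+\mu l+\tau)(\eta+\mu l+\tau)}.\end{aligned}$$
Here $\xi+\mu l$ and $\eta+\mu l$ lie in $[\frac12,2]$ on the support of $U(\xi,l)\overline{U(\eta,l)}$. Thus
$$\mathcal J=2\pi\kappa'\int_0^\infty\!\!\int_0^1\!\!\int\tau^{\beta-1}l^2\,\Big|\int\frac{U(\xi,l)\,d\xi}{\xi+\mu l+\tau}\Big|^2dl\,d\mu\, d\tau . \tag{10}$$
So (9) bounds $\int_0^T|\mathcal J|\,dt$.

*Step 3: $\mathcal J$ controls $\|u\|_\infty$.* Let $u_\tau=(D+\tau)^{-1}u$ and
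$$Y=\int_1^2\!\!\int_\tau^\infty|u_{\tau'}|^2\,d\tau'd\tau\ge0 .$$
Then $\|Y\|_1\lesssim S^2$. We have
$$\int_\tau^\infty\frac{d\tau'}{(\xi+l+\tau')(\xi+\tau')}=\int_0^1\frac{d\mu}{\xi+\mu l+\tau},$$
because both sides equal $l^{-1}\log\frac{\xi+l+\tau}{\xi+\tau}$. Therefore
$$\hat Y(l)=\int_1^2\!\!\int_0^1\!\!\int\frac{U(\xi,l)}{\xi+\mu l+\tau}\,d\xi\, d\mu\, d\tau .$$
By (10) and Cauchy–Schwarz, $\|Y_x\|_2^2\lesssim|\mathcal J|$. Integrating $\partial_x(Y^{3/2})$ gives
$$\|Y\|_\infty^3\lesssim\|Y\|_1\|Y_x\|_2^2\lesssim S^2|\mathcal J|.$$

For $2\le\tau\le3$, the function $u$ is the convolution of $u_\tau$ with a kernel bounded by $C\langle x\rangle^{-2}$. So $|u|^2\lesssim\langle\cdot\rangle^{-2}*|u_\tau|^2$. Integrating over $\tau\in[2,3]$ and using $\int_2^3|u_\tau|^2d\tau\le Y$, we get $\|u\|_\infty^2\lesssim\|Y\|_\infty$. Hence $\|u\|_\infty^6\lesssim S^2|\mathcal J|$, and (9) finishes the proof. ∎

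## 4. The tangent angle

In this section $\varepsilon>0$, and $\varphi\in C^1_tH^\infty$ solves (6) with values in $\mathcal U_R$. Put
$$B(t)=1+\|\varphi_x(t)\|_{C^\gamma}.$$

Fix a front and drop its index. Let $\sigma(x,t)=\int_0^x\sqrt{1+p^2}\,dx'$ be arclength. Define $z$ and $\theta$ by
$$z(\sigma(x,t),t)=Z(x,t),\qquad\theta(\sigma(x,t),t)=\arctan p(x,t).$$
Then $z_\sigma=e^{i\theta}$. The change of variables is bi-Lipschitz, so $\|\theta\|_{C^\gamma}\approx\|p\|_{C^\gamma}$. For $q\in\{r,2,3,\dots\}$, define
$$\mathcal E_q^2=\sum_j\Big(\|\varphi_j\|_{L^2_x}^2+\sum_NN^{2q}\|P_N\theta_j\|_{L^2_\sigma}^2\Big).$$

To compare norms in the two variables, let $X$ be the map $x\mapsto\sigma$ or its inverse, so that $X'=\sqrt{1+p^2}$ or $X'=\cos\theta$. With constants depending only on $\|p\|_\infty$ and the index,
$$\begin{aligned}\|f\circ X\|_{H^q}&\lesssim\|f\|_{H^q}+\|f\|_\infty\|X'-1\|_{H^q}&&(q=2,3,\dots),\\ \|f\circ X\|_{H^q}&\lesssim\|f\|_{H^q}&&(0\le q\le1),\\ \|f\circ X\|_{H^q}&\lesssim(1+\|X'-1\|_{H^1})\|f\|_{H^q}&&(1<q<2).\end{aligned} \tag{11}$$
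The first line follows from the chain rule and the Gagliardo–Nirenberg inequality $\|f^{(n)}\|_{L^{2q/n}}\lesssim\|f\|_\infty^{1-n/q}\|f\|_{H^q}^{n/q}$. The second follows by interpolation between $q=0$ and $q=1$. The third follows from the second and $(f\circ X)'=(f'\circ X)X'$.

Together with (3), these give
$$\mathcal E_q\approx\|\varphi\|_{H^{q+1}}\ \text{ on }\mathcal U_R,\qquad\|\varphi\|_{H^{s_0}}\le C(\|\varphi_x\|_\infty)(1+\mathcal E_r)^2, \tag{12}$$
where the last constant is independent of $R$.

**Proposition 5.** On each front there is a smooth, bounded, real function $b$ such that
$$\theta_t+b\theta_\sigma+i\omega_\varepsilon(D)\theta=F,\qquad\omega_\varepsilon(\xi)=-2\Theta\int_0^\infty g_\varepsilon'(h)\sin(h\xi)\,dh,$$
and, for $q\in\{r,2,3,\dots\}$,
$$\|b_\sigma\|_\infty\lesssim B^2,\qquad\|b_\sigma\|_{H^{q-\gamma}}\lesssim B\,\mathcal E_q,\qquad\|F\|_{H^q}\lesssim B^2\mathcal E_q. \tag{13}$$

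*Proof.* Let $b=(\partial_t+c^\varepsilon\partial_x)\sigma$, regarded as a function of $(\sigma,t)$. It is bounded because $pp_t\in L^1_x$. Since $(\partial_t+c^\varepsilon\partial_x)Z=c^\varepsilon+id^\varepsilon$, formula (8) gives
$$z_t+bz_\sigma=c+id-\Theta\int g_\varepsilon(|z(\sigma')-z(\sigma)|)e^{i\theta(\sigma')}d\sigma' . \tag{14}$$

Put
$$\eta_h=\theta(\cdot+h)-\theta,\qquad m_h=\int_0^1e^{i\eta_{\lambda h}}d\lambda .$$
Then $z(\sigma+h)-z(\sigma)=he^{i\theta(\sigma)}m_h(\sigma)$ and $\inf\cos\theta\le|m_h|\le1$. Differentiate (14) in $\sigma$, multiply by $e^{-i\theta}$, and then set $\sigma'=\sigma+h$. The result is
$$b_\sigma+i(\theta_t+b\theta_\sigma)=w+\Theta\int\operatorname{sgn}(h)\,g_\varepsilon'(|h||m_h|)\frac{\operatorname{Re}m_h}{|m_h|}e^{i\eta_h}\,dh. \tag{15}$$
Only $|h|\lesssim1$ contributes. As a function of $x$, $w=(c_x+id_x)/(1+ip)$. By Lemma 2, (3), (11) and (12),
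$$\|w\|_\infty\lesssim1,\qquad\|w\|_{H^q_\sigma}\lesssim\mathcal E_q .$$

Define
$$Q_h=\Theta\operatorname{sgn}(h)|h|^{1+\beta}\Big[g_\varepsilon'(|h||m_h|)\frac{\operatorname{Re}m_h}{|m_h|}\cos\eta_h-g'_\varepsilon(|h|)\Big],$$
and define $\tilde Q_h$ in the same way with $\sin\eta_h/\eta_h$ in place of $\cos\eta_h$. We have
$$\int\operatorname{sgn}(h)g'_\varepsilon(|h|)\,dh=0,\qquad\Theta\int\operatorname{sgn}(h)g_\varepsilon'(|h|)\eta_h\,dh=-i\omega_\varepsilon(D)\theta.$$
So the real and imaginary parts of (15) give the asserted equation, with
$$b_\sigma=\operatorname{Re}w+\int_{|h|\lesssim1}\frac{Q_h\,dh}{|h|^{1+\beta}},\qquad F=\operatorname{Im}w+\int_{|h|\lesssim1}\frac{\tilde Q_h\,\eta_h\,dh}{|h|^{1+\beta}}. \tag{16}$$

Call a family $A_h$ *quadratic* if
$$\|A_h\|_\infty\lesssim B^2|h|^{2\gamma},\qquad\|A_h\|_{H^{q'}}\lesssim B|h|^\gamma\sup_{0\le\lambda\le1}\|\eta_{\lambda h}\|_{H^{q'}}\quad\text{for all }q'\ge0 .$$
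Each of the four families
$$|m_h|^2-1,\qquad\operatorname{Re}m_h-1,\qquad\cos\eta_h-1,\qquad\frac{\sin\eta_h}{\eta_h}-1$$
is an average of functions $\cos\zeta-1=-2\sin^2(\zeta/2)$, with $\zeta=\eta_{\lambda h}-\eta_{\mu h}$ or $\zeta=\lambda\eta_h$ and $\lambda,\mu\in[0,1]$. Since $\|\zeta\|_\infty\lesssim\min\{1,B|h|^\gamma\}$, all four are quadratic by (3).

Both $Q_h$ and $\tilde Q_h$ are smooth functions of these four quantities and vanish when all four do. By (5) and $|m_h|\gtrsim1$, the derivatives of these functions are bounded uniformly in $h$ and $\varepsilon$. So $Q_h$ and $\tilde Q_h$ are quadratic, again by (3).

Finally, $\|\eta_{\lambda h}\|_{H^q}\le2\|\theta\|_{H^q}$ and $\|\eta_{\lambda h}\|_{H^{q-\gamma}}\lesssim|h|^\gamma\|\theta\|_{H^q}$. Hence
$$\|Q_h\|_\infty\lesssim B^2|h|^{2\gamma},\qquad\|Q_h\|_{H^{q-\gamma}}\lesssim B|h|^{2\gamma}\mathcal E_q,\qquad\|\tilde Q_h\eta_h\|_{H^q}\lesssim B^2|h|^{2\gamma}\mathcal E_q.$$
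As $2\gamma>\beta$, inserting these bounds in (16) proves (13). ∎

**Corollary 6.** For $q\in\{r,2,3,\dots\}$, the functions $f_N=(\partial_t+b\partial_\sigma+i\omega_\varepsilon(D))P_N\theta$ satisfy
$$\Big(\sum_NN^{2q}\|f_N\|_2^2\Big)^{1/2}\lesssim B^2\mathcal E_q. \tag{17}$$
The same holds if $P_N$, $N\ge2$, is replaced by its positive-frequency part $P_N^+$. Moreover,
$$\frac d{dt}\mathcal E_q^2\lesssim B^2\mathcal E_q^2. \tag{18}$$

*Proof.* We have $f_N=P_NF+[b,P_N]\theta_\sigma$. Split $\theta=\theta^{\rm lo}+\theta^{\rm hi}$ with $\theta^{\rm lo}=P_{\le N/8}\theta$. By (4),
$$\|[b,P_N]\theta^{\rm hi}_\sigma\|_2\lesssim\|b_\sigma\|_\infty\|(1-P_{\le N/8})\theta\|_2 .$$
Next, $[b,P_N]\theta^{\rm lo}_\sigma=-P_N(\tilde P_Nb\cdot\theta^{\rm lo}_\sigma)$, where $\tilde P_N$ localizes to a wider annulus $|\xi|\approx N$. The $L^2$ norm of this term is
$$\lesssim N^{-1}\|\tilde P_Nb_\sigma\|_2\cdot N^{1-\gamma}B .$$
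Summing with weights $N^{2q}$ and using (13) gives (17). The proof for $P_N^+$ is identical.

Since $\omega_\varepsilon$ is real,
$$\tfrac d{dt}\|P_N\theta\|_2^2\le\|b_\sigma\|_\infty\|P_N\theta\|_2^2+2\|P_N\theta\|_2\|f_N\|_2 .$$
Lemmas 2 and 3 give
$$\|\varphi_t\|_2\lesssim\|\varphi\|_{H^{s_0}}. \tag{19}$$
Together with (12), (13) and (17), these two inequalities prove (18). ∎

## 5. Smooth solutions on a uniform time interval

**Proposition 7.** For each $R_0$ there are $T,R>0$ with the following property. Every $\varphi^0\in H^\infty\cap\mathcal U_{R_0}$ is the initial value of a solution $\varphi\in C([0,T];H^\infty)$ of (1), with values in $\mathcal U_R$, such that
$$\|\varphi_x\|_{L^6_tC^\gamma}\lesssim1,\qquad\|\varphi\|_{L^\infty_tH^k}\lesssim_k\|\varphi^0\|_{H^k}\quad(k=3,4,\dots). \tag{20}$$

*Proof.* Choose $A_0,E_0>0$, depending only on $R_0$, with $\|\varphi^0_x\|_\infty\le A_0$ and $\mathcal E_r(0)\le E_0$. Let $\varphi$ solve (6) with $\varepsilon>0$. Suppose that on $[0,T']$, where $T'\le T\le1$,
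$$\|\varphi_x\|_\infty\le A_0+1,\qquad\operatorname{gap}\varphi\ge\frac1{2R_0},\qquad\mathcal E_r\le2E_0,\qquad\int_0^{T'}B^2dt\le1. \tag{21}$$
By (12), $\varphi$ takes values in $\mathcal U_R$ for some $R=R(R_0)$. By (18) and (12), the second estimate in (20) holds on $[0,T']$. We claim that
$$\|B\|_{L^6(0,T')}\lesssim1+\varepsilon^{1/6}\|\varphi^0\|_{H^3}. \tag{22}$$
If $\alpha=2$, this follows from Sobolev embedding, because $\gamma<s_0-\frac32$. So assume $\alpha<2$.

*The dispersion relation.* For $\xi>0$ let $\varsigma(h,\xi)=\sin(h\xi)-h\xi\mathbf 1_{h<1/2}$. Then $\omega_\varepsilon(\xi)=v_\varepsilon\xi-2\Theta\int_0^\infty g_\varepsilon'\varsigma\,dh$ for a constant $v_\varepsilon$. Define
$$\omega(\xi)=v_\varepsilon\xi+2\Theta\beta\int_0^\infty h^{-1-\beta}\varsigma(h,\xi)\,dh .$$
Up to a multiple of $\xi$, the last integral equals

- $\xi^\beta\int_0^\infty h^{-1-\beta}\sin h\,dh$ if $\beta<1$;
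- $-\xi\log\xi$ if $\beta=1$;
- $\xi^\beta\int_0^\infty h^{-1-\beta}(\sin h-h)\,dh$ if $\beta>1$.

The coefficient of $\xi^\beta$ is positive in the first case and negative in the third. So $\omega''=\kappa\xi^{\beta-2}$, with $\kappa\ne0$ independent of $\varepsilon$.

We have $g_\varepsilon'=-\beta h^{-1-\beta}$ on $[\varepsilon,\frac12]$. Also $|\varsigma|\le h^3\xi^3$ for $h\le\varepsilon$, and $|\varsigma|\le1$ for $h\ge\frac12$. Hence
$$|\omega(\xi)-\omega_\varepsilon(\xi)|\lesssim1+\varepsilon^{3-\beta}\xi^3\lesssim1\qquad(0<\xi\le2\varepsilon^{-1/3}).$$

*Proof of (22).* Let $2\le N\le\varepsilon^{-1/3}$. By the last bound, (13), (17) and (21), the function $u=P_N^+\theta$ satisfies the hypotheses of Proposition 4 with $\|b_\sigma\|_{L^1L^\infty}\lesssim1$ and $S\lesssim N^{-r}$. Since $P_N\theta=2\operatorname{Re}u$,
$$N^\gamma\|P_N\theta\|_{L^6L^\infty}\lesssim N^{\gamma+\frac12-\frac\beta6-r}.$$
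The exponent is negative by (2), so these terms are summable. Bernstein's inequality bounds the term $N=1$, and it also gives
$$\sum_{N>\varepsilon^{-1/3}}N^\gamma\|P_N\theta\|_\infty\lesssim\varepsilon^{1/6}\mathcal E_2\lesssim\varepsilon^{1/6}\|\varphi^0\|_{H^3}.$$
This proves (22).

*Closing the bootstrap.* Take $\varepsilon$ so small that $\varepsilon^{1/6}\|\varphi^0\|_{H^3}\le1$. Then, with $C$ depending only on $R_0$,
$$\int_0^{T'}B^2dt\le CT^{2/3},\qquad\mathcal E_r\le E_0\exp(CT^{2/3}).$$
Interpolating (19) with the $H^{s_0}$ bound gives $\|\varphi(t)-\varphi^0\|_{W^{1,\infty}}\le CT^\delta$ for some $\delta>0$. For small $T=T(R_0)$, all four inequalities in (21) therefore improve strictly. By continuity, the regularized solution exists on $[0,T]$, stays in $\mathcal U_R$, and satisfies (20) uniformly for small $\varepsilon$.

*The limit $\varepsilon\to0$.* By (19), (20) and Arzelà–Ascoli, a subsequence converges in $C([0,T];C^k_{\rm loc})$ for all $k$, and weakly in $H^k$ at each time.

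We pass to the limit in (6) by dominated convergence. Indeed, the integrand of $\mathcal N_\varepsilon$ is $O(|h|^{1-\beta}\mathbf 1_{|h|<1})$, and the $\Lambda$-terms in (7) are $O(\langle h\rangle^{-2})$. The linear term in (7) converges by weak $L^2$ convergence.

The bounds pass to the limit by lower semicontinuity and Fatou's lemma. The limit is Lipschitz in $L^2$ and bounded in every $H^k$, so it lies in $C_tH^\infty$. ∎

## 6. Stability in $L^2$

**Proposition 8.** Let $0<\tilde\gamma\le\gamma$ with $\gamma+\tilde\gamma>\beta$. Let $\varphi,\tilde\varphi$ be solutions with values in $\mathcal U_R$, and suppose that
$$B:=1+\|\varphi_x\|_{C^\gamma}+\|\tilde\varphi_x\|_{C^{\tilde\gamma}}\in L^2(0,T).$$
Then
$$\|\tilde\varphi(t)-\varphi(t)\|_2\le C_R\exp\Big(C_R\int_0^tB^2\Big)\|\tilde\varphi(0)-\varphi(0)\|_2 .$$

*Proof.* Fix $j$. Put $f=\varphi_j$, $p=f_x$, $v=\tilde\varphi_j-\varphi_j$, and
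$$a=A(p),\qquad A(p)=(1+p^2)^{-1/2}.$$
Since $a\approx1$, summation over $j$ and Gronwall's inequality reduce the claim to
$$\frac d{dt}\int av^2dx\lesssim B^2\|\tilde\varphi-\varphi\|_2^2 .$$
We have $p\in C_tH^{r_1}\cap C^1_tH^{-r_1}$ and $v\in C_tH^{1+r_1}\cap C^1_tL^2$, and $H^{r_1}$ is an algebra. Mollifying $p$ in $x$ therefore justifies
$$\frac d{dt}\int av^2=\langle\partial_xf_t,A'(p)v^2\rangle+2\int avv_t .$$

The regular terms in (6) contribute $-cp_x-c_xp+d_x$ to $\partial_xf_t$. They contribute $-cv_x-(\tilde c-c)\tilde p+\tilde d-d$ to $v_t$. The two transport terms combine to $-\langle\partial_x(av^2),c\rangle=\int c_xav^2$. By Lemma 2, the total regular contribution is $O(\|\tilde\varphi-\varphi\|_2^2)$.

It remains to prove, for $\varepsilon=0$,
$$\Big|\langle\partial_x\mathcal N_\varepsilon(f),A'(p)v^2\rangle+2\int av\,\big(\mathcal N_\varepsilon(f+v)-\mathcal N_\varepsilon(f)\big)\Big|\lesssim B^2\|v\|_2^2 . \tag{23}$$
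We use only the bounds $\|p\|_\infty\lesssim1$ and $\|p\|_{C^\gamma}+\|v_x\|_{C^{\tilde\gamma}}\lesssim B$, which mollification preserves. By Lemma 3, it thus suffices to prove (23) for $f,v\in H^\infty$, uniformly in $\varepsilon>0$.

*Notation.* Let $h=x-y$. For a function $w$, write $w=w(x)$, $w^*=w(y)$ and $\delta w=w-w^*$. Set
$$k(h,\tau)=g_\varepsilon\big(\sqrt{h^2+\tau^2}\big),\qquad K(x,y)=k(h,\delta f),\qquad Lw=\partial_x\int K\,\delta w\,dy .$$
The kernel $K$ is smooth and symmetric, and $|K_x|\lesssim|h|^{-1-\beta}$. All integrands below vanish for $|h|\ge1$.

Differentiating at fixed $h$ shows that $\mathcal N_\varepsilon(f)=\partial_x\int\!\int_0^{\delta f}k(h,\tau)\,d\tau\,dy$. Hence
$$\partial_x\mathcal N_\varepsilon(f)=Lp,\qquad\mathcal N_\varepsilon(f+v)-\mathcal N_\varepsilon(f)=Lv+\partial_x\int\mathcal R\,dy,$$
where
$$\mathcal R=\int_0^{\delta v}\Delta\,d\tau,\qquad\Delta(x,y,\tau)=k(h,\delta f+\tau)-k(h,\delta f).$$

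*Step 1: the chain rule for $L$.* Since $Lw=\int(K_x\delta w+Kw_x)\,dy$,
$$A'(p)Lp-La=\int K_x\,\big(A'(p)\delta p-\delta a\big)\,dy .$$
The integrand is $O(|h|^{-1-\beta}|\delta p|^2)$, so the integral is $O(B^2)$. We may therefore replace the first term in (23) by $\int v^2La$.

*Step 2: the terms quadratic in $v$.* Integration by parts in $x$ gives
$$\begin{aligned}\int(v^2La+2avLv)&=\iint\big[K\,\partial_x(av^2)+K_x(v^2\delta a+2av\,\delta v)\big]\\&=\iint K_x\,(av^2+v^2\delta a-2avv^*).\end{aligned}$$
Add $\iint K_y\,av^2=0$ and symmetrize the last term. With $\Sigma=aK_x+a^*K_y$, the expression becomes
$$\iint\big[\Sigma\,(v^2-vv^*)+\delta a\,(K_x+K_y)\,v^2\big]. \tag{24}$$
Since $K_x+K_y=k_\tau(h,\delta f)\,\delta p$, we have $|\delta a\,(K_x+K_y)|\lesssim B^2|h|^{2\gamma-1-\beta}$.

Let $\mathbf t=a\,(1,p)$ be the unit tangent. By the mean value theorem, the chord $(h,\delta f)$ is parallel to the unit tangent $\mathbf t_0$ at some point between $x$ and $y$. Thus
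$$|\Sigma|=\Big|g_\varepsilon'\big(\sqrt{h^2+(\delta f)^2}\big)\Big|\,\big|\mathbf t_0\cdot(\mathbf t-\mathbf t^*)\big|,\qquad2\,\mathbf t_0\cdot(\mathbf t-\mathbf t^*)=|\mathbf t^*-\mathbf t_0|^2-|\mathbf t-\mathbf t_0|^2 .$$
So $|\Sigma|\lesssim B^2|h|^{2\gamma-1-\beta}$ as well. Therefore (24) is $O(B^2\|v\|_2^2)$.

*Step 3: a pointwise interpolation inequality.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator, and put
$$\mu=\mathcal Mv(x)+\mathcal Mv(y),\qquad V=|v_x|+|v_x^*|+|\delta v|/|h| .$$
We claim that
$$V|\delta v|\lesssim B|h|^{\tilde\gamma}\mu. \tag{25}$$
We may assume $\mu>0$. Define $\lambda$ by $B\lambda^{1+\tilde\gamma}=\mu$. Comparing $v_x$ with its mollification at scale $\lambda$ gives
$$|v_x|+|v_x^*|\lesssim\mu/\lambda+B\lambda^{\tilde\gamma}=2\mu/\lambda .$$
If $|h|\le\lambda$, then $|\delta v|/|h|\lesssim|v_x|+B\lambda^{\tilde\gamma}$. If $|h|\ge\lambda$, then $|\delta v|/|h|\le\mu/\lambda$. So $V\lesssim\mu/\lambda$ and
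$$|\delta v|\lesssim\mu\min\{1,|h|/\lambda\}\le\mu(|h|/\lambda)^{\tilde\gamma}.$$
Multiplying these two bounds proves (25).

Call an integrand *negligible* if it is $O(|h|^{-1-\beta}|\delta p|\,V|\delta v|\,\mu)$. By (25), it is then $O(B^2|h|^{\gamma+\tilde\gamma-1-\beta}\mu^2)$. By the maximal inequality, its integral over $|h|<1$ is $O(B^2\|v\|_2^2)$.

*Step 4: the remainder.* The remaining part of (23) is $-2\iint(a_xv+av_x)\mathcal R$. Put
$$\mathcal W=\int_0^{\delta v}(\delta v-\tau)\Delta\,d\tau .$$
By (5),
$$|\Delta|\lesssim\frac{|\tau|}{|h|^{1+\beta}},\qquad|\Delta_x|\lesssim\frac{|\tau|}{|h|^{2+\beta}},\qquad|\Delta_x+\Delta_y|\lesssim\frac{|\tau||\delta p|}{|h|^{2+\beta}}.$$
Consequently
$$|\mathcal R|\lesssim\frac{|\delta v|^2}{|h|^{1+\beta}},\qquad|\mathcal R_x|\lesssim\frac{V|\delta v|}{|h|^{1+\beta}},\qquad|\mathcal W_x|\lesssim\frac{V|\delta v|^2}{|h|^{1+\beta}},$$
and $\mathcal W_x+\mathcal W_y-\delta(v_x)\mathcal R$ is negligible.

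Since $a_x=\partial_x(\delta a)$,
$$\iint a_xv\mathcal R=-\iint\delta a\,(v_x\mathcal R+v\mathcal R_x),$$
and the last integrand is negligible.

Because $k$ is even in each variable, $\mathcal R$ is antisymmetric in $(x,y)$. Hence
$$2\iint av_x\mathcal R=\iint a\,\delta(v_x)\mathcal R+\iint\delta a\,v_x^*\,\mathcal R .$$
The second integrand is negligible. Up to a negligible term, the first integral equals
$$\iint a(\mathcal W_x+\mathcal W_y)=\iint\delta a\,\mathcal W_x,$$
where we used $\iint a\mathcal W_y=\iint a^*\mathcal W_x=0$. This integrand is negligible too, which proves (23). ∎

## 7. Proof of Theorem 1

**Existence.** We use the Bona–Smith argument [BS] in the dyadic form of [IT2]. Let $\varphi^0\in H^s\cap\mathcal U_{R_0}$ and $S_n=P_{\le2^n}$. For $n\ge n_0(R_0)$ we have $S_n\varphi^0\in\mathcal U_{2R_0}$. Let $\varphi^{(n)}$ be the solutions with these data given by Proposition 7. They exist on a common interval $[0,T]$ that depends only on $R_0$.

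Fix an integer $k>\max\{s,2\}$ and put
$$e_n(\varphi^0)=2^{ns}\|(S_{n+1}-S_n)\varphi^0\|_2+2^{n(s-k)}\big(\|S_n\varphi^0\|_{H^k}+\|S_{n+1}\varphi^0\|_{H^k}\big).$$
Each $e_n$ is a seminorm, and $\sum_ne_n^2\lesssim\|\varphi^0\|_{H^s}^2$.

By Proposition 8 with $\tilde\gamma=\gamma$, and by (20), the differences $w_n=\varphi^{(n+1)}-\varphi^{(n)}$ satisfy
$$\|w_n\|_{L^\infty L^2}\lesssim2^{-ns}e_n,\qquad\|w_n\|_{L^\infty H^k}\lesssim2^{n(k-s)}e_n .$$
Thus $2^{ms}\|P_{2^m}w_n\|_{L^\infty L^2}\lesssim2^{-\delta|m-n|}e_n$ with $\delta=\min\{s,k-s\}$. Young's inequality gives
$$\|\varphi^{(n')}-\varphi^{(n)}\|_{L^\infty H^s}\lesssim\Big(\sum_{m\ge n}e_m^2\Big)^{1/2}\qquad(n'>n). \tag{26}$$
So $\varphi^{(n)}$ converges in $C([0,T];H^s)$. The limit lies in $\mathcal U_R$ and solves (1), by Lemmas 2 and 3. Its $H^s$ bound follows from (26) and (20) with $n=n_0$. Its $L^6_tC^\gamma$ bound follows from (20) and Fatou's lemma. This proves (a).

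**Dependence on the data.** The $L^2$ estimate is Proposition 8. Suppose a sequence of data in $\mathcal U_{R_0}$ converges in $H^s$. By the two properties of the $e_n$, the right side of (26) tends to zero as $n\to\infty$, uniformly along the sequence. For fixed $n$, the solutions with truncated data converge in $C_tL^2$ by Proposition 8. They are bounded in $C_tH^k$ by (20), so they converge in $C_tH^s$. The triangle inequality now gives (b).

**Uniqueness.** Suppose two solutions in the stated class agree up to time $t_0$. Let $\varphi$ be the solution from (a) that starts at their common value at $t_0$. It has $\varphi_x\in L^6_tC^\gamma$. Apply Proposition 8 with $\tilde\varphi$ equal to each of the two solutions, choosing the exponents as follows.

- If $\alpha=2$, take $\tilde\gamma=\gamma$. Then $\tilde\varphi_x\in L^\infty_tC^\gamma$ by Sobolev embedding.
- If $\alpha<2$ and $\tilde\varphi_x\in L^2_tC^{\beta/2}$, take $\tilde\gamma=\beta/2$.
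- If $\alpha<2$ and $s_0-\frac32>\max\{\frac{5\beta}{12},\beta-1\}$, take $\tilde\gamma=s_0-\frac32$. Then $\tilde\varphi_x\in L^\infty_tC^{\tilde\gamma}$ by Sobolev embedding. Choose $\gamma$ in (2) close to $\min\{1,\tilde\gamma+\frac\beta6\}$, so that $\gamma\ge\tilde\gamma$ and $\gamma+\tilde\gamma>\beta$.

In each case both solutions equal $\varphi$ for a short time after $t_0$. By continuity they agree on their whole common interval. This proves (c). ∎
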